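\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Perturbations that create percolation:\\ random radii and Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We perturb the radii of a critical Boolean model in $\mathbb{R}^d$ by independent, identically distributed symmetric variables. We show that, in every sufficiently high dimension, each such nonzero perturbation, however small, makes the model supercritical. In all dimensions, a bias of the order of the variance suffices. This answers a question of Benjamini and Stauffer in high dimensions. We also answer three more of their problems in the negative, by exhibiting transitive configurations of balls, in the plane and on trees, that stop percolating as soon as they start to move as Brownian motions and percolate again later.
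\end{abstract}

\section{Introduction}

Let $\Pi$ be a Poisson point process of intensity $1$ in $\mathbb{R}^d$, $d\geq2$, whose points we call \emph{nodes}. A union of balls \emph{percolates} if it has an unbounded connected component. Let $r_\cc$ be the critical radius for percolation of equal balls centered at the nodes. Now give the node $v$ the radius $r_\cc+X_v$, where the $X_v$ are independent copies of a random variable $X$, and call the union of these balls $R(\Pi,X)$. A ball of negative radius is empty.

Benjamini and Stauffer~\cite[Question~5.6]{BS} asked whether $R(\Pi,X)$ percolates when $X$ is uniform on $[-\epsilon,\epsilon]$. Our main result answers this for all $\epsilon>0$ in high dimensions.

\begin{theorem}\label{thm:radii}
There exists $d_0$ such that the following holds for all $d\geq d_0$. Suppose that $X$ is not almost surely zero, and that either $X$ is symmetric, or $\EE X=0$ and $|X|\leq 4r_\cc/d$. Then $R(\Pi,X)$ percolates almost surely, and it still does so if the intensity of $\Pi$ is lowered slightly.
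\end{theorem}

The point is that $d_0$ does not depend on $X$. Penrose~\cite{Pen96} found the asymptotics of $r_\cc$ as $d\to\infty$. Gou\'er\'e and Marchand~\cite{GM} showed that constant radii do not minimize the critical covered volume in high dimensions, using radii whose ratios stay fixed as $d\to\infty$. Dickson and Heydenreich~\cite{DH} developed a lace expansion that allows random radii. Estimates that locate a threshold up to an error depending on $d$ cannot decide the question when $X$ is much smaller than that error. The enhancement method of Aizenman and Grimmett~\cite{AG}, carried to the continuum in~\cite{FPR}, does detect arbitrarily small changes, but it applies to perturbations that only add connections. Here connections are both created and destroyed, and the two effects cancel to first order.

We follow~\cite{AG} in interpolating between two models and comparing pivotal probabilities. The new ingredient is of second order: the expected volume of the set where an added ball would be pivotal is a \emph{convex} function of the radius of that ball (Proposition~\ref{pro:convex}). In low dimensions the same argument bounds the possible failure of convexity, which gives the following.

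\begin{theorem}\label{thm:alld}
There is a universal constant $C$ such that, for all $d\geq2$, if $|X|\leq r_\cc/d$ and $\EE X>Cd\,\EE[X^2]/r_\cc$, then $R(\Pi,X)$ percolates almost surely.
\end{theorem}

We now perturb the centers instead of the radii. For a discrete set $\Pi_0\subset\mathbb{R}^2$, let $\Pi_t$ be the result of running independent Brownian motions from its points for time $t$, and let $R(\Pi_t)$ be the union of the closed balls of radius $1/2$ around $\Pi_t$. The set $\Pi_0$ is \emph{transitive} if its isometry group acts transitively on it. Question~5.2 of~\cite{BS} asks whether percolation of $R(\Pi_t)$ is monotone in $t$ when $\Pi_0$ is transitive and $R(\Pi_0)$ is connected. It is not.

\begin{theorem}\label{thm:plane}
There is a transitive set $\Pi_0\subset\mathbb{R}^2$ with $R(\Pi_0)$ connected, and there are $0<t_1<t_2$, such that $R(\Pi_t)$ almost surely does not percolate if $0<t<t_1$ and almost surely percolates if $t>t_2$. The critical radius of $\Pi_0$ is larger than that of a Poisson process of the same intensity.
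\end{theorem}

The last assertion disproves Conjecture~5.5 of~\cite{BS}. That conjecture places the critical radius of the zeros of the Gaussian analytic function above that of every transitive set and below that of the Poisson process.

Finally, let $G$ be an infinite, connected, vertex-transitive graph of finite degree, with edges of length $1$. Start one node at each vertex, let the nodes perform independent Brownian motions along the edges, and let $R(\Pi_t(G))$ be the union of the metric balls of radius $1/2$ around them. Conjecture~5.4 of~\cite{BS} says that this set does not percolate for any $t>0$. This is true for small times and false in general.

\begin{theorem}\label{thm:graphs}
\begin{enumerate}[(i)]
\item For every such $G$ there is $t_1>0$ such that $R(\Pi_t(G))$ almost surely does not percolate if $0<t<t_1$.
\item For every sufficiently large $t$ there is $D_0$ such that $R(\Pi_t(G))$ percolates almost surely when $G$ is the $D$-regular tree and $D\geq D_0$.
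\end{enumerate}
\end{theorem}

These results fall short of the central question of~\cite{BS}. We have not been able to prove that the hexagonal packing stops percolating at large times, and we do not know whether Theorem~\ref{thm:radii} holds in the plane.

Section~\ref{sec:pivotal} contains the convexity estimate, and Section~\ref{sec:radii} the proofs of Theorems~\ref{thm:radii} and~\ref{thm:alld}. Theorems~\ref{thm:plane} and~\ref{thm:graphs} are proved in Sections~\ref{sec:plane} and~\ref{sec:graphs}. Section~\ref{sec:open} lists what remains open, and the appendix states the standard results that we use.

\section{Pivotal volume}\label{sec:pivotal}

We rescale space so that $r_\cc=1/2$. Let $\lambda_\cc(d)$ be the critical intensity for balls of radius $1/2$, let $v_d$ be the volume of the unit ball, and let $\kappa_d=v_d\lambda_\cc(d)$ be the critical mean degree. By (S4), $\kappa_d\to1$. In this section and the next, $C$ and $c_0$ denote positive universal constants, and $d$ is large unless we say otherwise.

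A node is now a pair $(x,\xi)$, which stands for the ball of radius $1/2+\xi/d$ centered at $x$. We call $\xi$ its \emph{size}. For a finite measure $\nu$ on $[-2,2]$, we consider the Poisson process of nodes with intensity $m=v_d^{-1}dx\otimes\nu$, and we set
$$
 b(\nu)=\int e^{2\xi}\,\nu(d\xi).
$$
We use two rules for declaring $(x,\xi)$ and $(x',\xi')$ adjacent:
$$
 \text{linear: }\ |x-x'|\leq1+\frac{\xi+\xi'}{d},
 \qquad
 \text{quadratic: }\ |x-x'|^2\leq1+\frac{2(\xi+\xi')}{d}.
$$
The linear rule says that the two balls meet, and the quadratic rule gives a subgraph. Under either rule, the neighbors of $(x,\xi)$ with size in $d\xi'$ have $m$-measure at most $e^{\xi+\xi'}\nu(d\xi')$.

We work on the torus $(\mathbb{R}/L\mathbb{Z})^d$, with $L$ large in terms of $d$. Add two fixed nodes $o,o'$ of size $0$, and let $\cA$ and $\cB$ be their components. For a test node $(x,\xi)$, which is not added to the graph, let $N_\cA(x,\xi)$ and $N_\cB(x,\xi)$ be its numbers of neighbors in $\cA$ and in $\cB$. The \emph{pivotal volume} is
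$$
 n_\nu(\xi)=\int\PP\big(\cA\neq\cB,\ N_\cA(x,\xi)\geq1,\ N_\cB(x,\xi)\geq1\big)\,dx .
$$
It is continuous and nondecreasing in $\xi$.

\begin{lemma}\label{lem:compare}
Fix $d\geq2$ and one of the rules. Let $(\nu_s)_{0\leq s\leq1}$ be a smooth path of nonnegative combinations of two measures. Suppose that $\int n_{\nu_s}\,d\dot\nu_s\geq0$ for all $s,o,o'$ and all large $L$. If $\nu_0$ is concentrated on one size and percolates in $\mathbb{R}^d$, then $\nu_1$ percolates in $\mathbb{R}^d$.
\end{lemma}
\begin{proof}
By (S3), the derivative in $s$ of $\PP(\cA=\cB)$ is $v_d^{-1}\int n_{\nu_s}\,d\dot\nu_s\geq0$. Let $\theta>0$ be the probability that $o$ is adjacent to the infinite component of $\nu_0$ in $\mathbb{R}^d$. By uniqueness of that component and Harris' inequality, $\liminf_{L}\PP(\cA=\cB)\geq\theta^2$ for $\nu_0$, and hence for $\nu_1$. Since $o'$ can be arbitrarily far from $o$, the component of $o$ for $\nu_1$ in $\mathbb{R}^d$ is unbounded with probability at least $\theta^2$. Ergodicity completes the proof.
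\end{proof}

The obstacle to convexity is that a pivotal ball may touch the same component twice. The next two lemmas show that this is unlikely when $d$ is large and $b(\nu)$ is not much larger than $1$.

\begin{lemma}\label{lem:branching}
There is a universal sequence $\epsilon_k\to0$ with the following property. If $b(\nu)\leq2$ and a node of size in $[-2,2]$ is added to the Poisson process, then its component has more than $k$ nodes with probability at most $C(b(\nu)-1)_++\epsilon_k$.
\end{lemma}
\begin{proof}
The component is dominated by the branching process in which an individual of size $\xi$ has a Poisson process of children with intensity $e^{\xi+\xi'}\nu(d\xi')$. Its survival probability satisfies $q(\xi)=1-\exp(-e^\xi y)$, where $y=\int e^\xi q\,d\nu\leq2e^2$. On $[0,2e^4]$ we have $1-e^{-u}\leq u-c_0u^2$. Hence $y\leq b(\nu)(y-c_0e^{-2}y^2)$, which gives $q(\xi)\leq C(b(\nu)-1)_+$.

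The probability that the total progeny exceeds $k$ is continuous in $(\nu,\xi)$ for the weak topology, and it decreases to $q(\xi)$ as $k\to\infty$. The set of pairs $(\nu,\xi)$ is compact. By Dini's theorem, the positive part of the difference between this probability and $C(b(\nu)-1)_+$ tends to $0$ uniformly.
\end{proof}

Let $N^*_\cA(x)$ be the number of nodes of $\cA$ at distance less than $1/4$ from $x$.

\begin{lemma}\label{lem:second}
There is a sequence $\gamma_d\to0$ such that the following holds. Let $b(\nu)\leq2$, $\delta=(b(\nu)-1)_++\gamma_d$ and $-3\leq\xi_0<\xi\leq3$. Write $N=N_\cA(x,\xi)$ and $N_0=N_\cA(x,\xi_0)$. Then, under either rule and on the event $o\notin\cB$,
\begin{align}
 \EE[N\mid\cB]&\leq(1+C\delta)\,\PP(N\geq1\mid\cB)+C\,\EE[N^*_\cA(x)\mid\cB],\label{eq:mean}\\
 \PP(N\geq2,\ N_0=0\mid\cB)&\leq C\delta(\xi-\xi_0)\,\PP(N\geq1,\ N_0=0\mid\cB).\label{eq:shell}
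\end{align}
The same holds with $\cA$ and $\cB$ exchanged.
\end{lemma}
\begin{proof}
Given $\cB$, the remaining random nodes form a Poisson process with intensity $m$ restricted to the non-neighbors of $\cB$. We work with this process. For~\eqref{eq:mean}, let $F$ be the sure event and let $S$ be the set of possible neighbors of $(x,\xi)$. For~\eqref{eq:shell}, let $F=\{N_0=0\}$ and remove from $S$ the possible neighbors of $(x,\xi_0)$. In both cases $F$ is decreasing. We have $m(S)\leq C$ in the first case and $m(S)\leq C(\xi-\xi_0)$ in the second.

On $\{N\geq1\}$, consider the paths that go from a neighbor of $(x,\xi)$ to $o$. Let $\pi=(z_1,z_2,\ldots,o)$ be one with the fewest nodes, with ties broken by a fixed measurable order. Let $\omega$ be the set of random nodes off $\pi$. For a fixed path $\pi$, the event that $\pi$ is the chosen path of $\omega\cup\pi$ and that $\omega\cup\pi\in F$ is decreasing in $\omega$. By the Mecke formula, given $\pi$ and $F$, the set $\omega$ is a Poisson process conditioned on this event. By Harris' inequality, it is therefore stochastically dominated by a Poisson process of intensity $m$.

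By minimality, $z_1$ is the only neighbor of $(x,\xi)$ on $\pi$. Thus, on $F$, the number $N-1$ counts the nodes $y\in\omega\cap S$ that belong to $\cA$. In particular,
\begin{equation}\label{eq:crude}
 \EE[N-1\mid\cB,\pi,F]\leq m(S).
\end{equation}
We claim that, if $|z_1-x|\geq1/4$, then
\begin{equation}\label{eq:fine}
 \EE[N-1\mid\cB,\pi,F]\leq C\delta\,m(S).
\end{equation}
Fix $k$. Each node $y$ counted by $N-1$ has one of the following properties.
\begin{enumerate}[(a)]
\item Its component in $\omega$ has more than $k$ nodes.
\item There is a path $y=y_1,\ldots,y_j$ in $\omega$, with $j\leq k$, such that $y_j$ is adjacent to some $z_i$ with $i\leq k+1$.
\end{enumerate}
Indeed, if (a) fails then such a path exists for some $i$. Replacing $z_1,\ldots,z_{i-1}$ by $y_1,\ldots,y_j$ cannot shorten $\pi$, so $i\leq j+1$.

Both properties are increasing in $\omega$, so we may count the nodes that have them in an unconditioned Poisson process. By Lemma~\ref{lem:branching}, property (a) contributes at most $(C(b(\nu)-1)_++\epsilon_k)\,m(S)$. By the Mecke formula, property (b) contributes at most
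$$
 m(S)\sum_{i\leq k+1}\sum_{j\leq k}C^{j}\,\sup\PP\big(|x-z_i+U_1+\cdots+U_j|\leq1+4/d\big),
$$
where the supremum is over the sizes of $y_1,\ldots,y_j$. Given the sizes, the steps $U_l$ are independent. Each is uniform in a centered ball of radius $1+O(1/d)$, or in a centered shell with both radii $1+O(1/d)$. Moreover $1/4\leq|x-z_i|\leq2(k+1)$, where the lower bound holds by assumption for $i=1$ and by non-adjacency for $i>1$.

As $d\to\infty$, each $|U_l|$ tends to $1$ in probability. By rotation invariance, the inner products of $U_l$ with $x-z_i$ and with the other steps have second moments $O(k^2/d)$. The squared norm above is therefore $|x-z_i|^2+j+o(1)\geq17/16+o(1)$ in probability, uniformly in all the parameters. So, for fixed $k$, property (b) contributes $o(1)\,m(S)$. Letting $k$ grow slowly with $d$ gives~\eqref{eq:fine}.

To obtain~\eqref{eq:mean}, use~\eqref{eq:fine} when $|z_1-x|\geq1/4$, and use~\eqref{eq:crude} otherwise, in which case $N^*_\cA(x)\geq1$. To obtain~\eqref{eq:shell}, note that $N_0=0$ forces $|z_1-x|\geq1/4$, so that~\eqref{eq:fine} always applies.
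\end{proof}

We may and do assume that $\gamma_d\geq1/d$. We can now prove the main technical result. The device of pushing points away from the nearest center goes back to Kneser's work on parallel bodies~\cite{Kneser}.

\begin{proposition}\label{pro:convex}
There are universal constants $\eta_0,K>0$ such that the following hold under the linear rule.
\begin{enumerate}[(i)]
\item If $d$ is large and $b(\nu)\leq1+\eta_0$, then $n_\nu(\xi)$ is a convex function of $e^{\xi/2}$ for $|\xi|<3$.
\item If $d\geq2$, and $\nu$ is supported on $[-1/2,1/2]$ and has mass at most $\kappa_d$, then $n_\nu(\xi)$ is a convex function of $-e^{-K\xi}$ for $|\xi|<1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $n=n_\nu$, and fix a configuration with $\cA\neq\cB$. For a node $a=(x_a,\xi_a)$ put $g_a(x)=d(|x-x_a|-1)-\xi_a$, so that $(x,\xi)$ is adjacent to $a$ exactly when $g_a(x)\leq\xi$. Let
$$
 g_\cA=\min_{a\in\cA}g_a,\qquad g_\cB=\min_{a\in\cB}g_a,\qquad g=\max\{g_\cA,g_\cB\}.
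$$
All these functions are $d$-Lipschitz, and $n(\xi)=\EE[\vol\{g\leq\xi\};\cA\neq\cB]$.

Let $h>0$ be small. We will map most of $\{\xi-h<g\leq\xi\}$ into $\{\xi<g\leq\xi+h\}$. Take $x$ in the first set, and suppose that $g_\cA(x)\geq g_\cB(x)$; otherwise exchange the roles of $\cA$ and $\cB$. Let $a\in\cA$ attain $g_\cA(x)$. We say that $x$ is \emph{blocked} if some other $a'\in\cA$ has $g_{a'}(x)\leq\xi+2h$. If $x$ is not blocked, move it a distance $h/d$ directly away from $x_a$, and call the result $x'$. Then
$$
 g_a(x')=g(x)+h,\qquad g_{a'}(x')>\xi+h\ \text{ for } a'\in\cA\setminus\{a\},\qquad g_\cB(x')\leq g_\cB(x)+h .
$$
Hence $g(x')=g(x)+h$, and $a$ is the unique node attaining $g_\cA(x')$. Also, $g_\cA\geq g_\cB$ holds at $x'$ if and only if it holds at $x$. So $x$ can be recovered from $x'$, and the map is injective. In case (i), its Jacobian is
$$
 \Big(1+\frac{h}{d|x-x_a|}\Big)^{d-1}\geq1+\frac{d-1}{d+5}\,h\geq1+\frac{3h}4 .
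$$

If $x$ is blocked by $\cA$, then $N_\cA(x,\xi+2h)\geq2$, $N_\cA(x,\xi-h)=0$ and $g_\cB(x)\leq\xi+2h$. The last condition depends only on $\cB$. By~\eqref{eq:shell} and its mirror image, $x$ is blocked with probability at most
$$
 C\delta h\,\PP\big(\cA\neq\cB,\ \xi-h<g(x)\leq\xi+2h\big).
$$
Integrating over $x$, we obtain
$$
 n(\xi+h)-n(\xi)\geq\Big(1+\frac{3h}4\Big)\big(n(\xi)-n(\xi-h)\big)-C\delta h\big(n(\xi+2h)-n(\xi-h)\big).
$$
Integrate this against a smooth nonnegative test function, divide by $h^2$ and let $h\to0$. This gives $n''\geq(3/4-C\delta)n'$ in the sense of distributions. If $\eta_0$ is small and $d$ is large, then $C\delta\leq1/4$. Since $n'\geq0$, it follows that $(e^{-\xi/2}n')'\geq0$, which is (i).

In case (ii), the bound~\eqref{eq:crude} holds in every dimension, and $m(S)\leq C(\xi-\xi_0)$ because $\sup_d\kappa_d<\infty$. So~\eqref{eq:shell} holds with $\delta=1$. The Jacobian is at least $1$, and the same computation gives $n''\geq-Kn'$.
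\end{proof}

\section{Random radii}\label{sec:radii}

Proposition~\ref{pro:convex} handles the perturbations that keep $b(\nu)$ close to $1$. For the others we need a version of Penrose's theorem with several sizes. It is in the spirit of~\cite{Pen96,DH}, and we deduce it from the case of one size by a second interpolation.

\begin{lemma}\label{lem:holder}
Let $\mu_1$ be a measure on $[-2,2]$ with $b(\mu_1)=1$. Put $c=\int\xi e^{2\xi}\,d\mu_1$, and let $\mu_0$ be the measure of mass $e^{-2c}$ concentrated at $c$. There is a universal $C_1$ such that, under the quadratic rule and with $\nu,\delta$ as in Lemma~\ref{lem:second},
$$
 \int n_\nu\,d\mu_1\geq(1-C_1\delta)\int n_\nu\,d\mu_0 .
$$
\end{lemma}
\begin{proof}
For two nodes $a,a'$, let $V_{aa'}(\xi)$ be the volume of the set of $x$ for which $(x,\xi)$ is adjacent to both. Define
$$
 W(\xi)=\EE\Big[\sum_{a\in\cA,\,a'\in\cB}V_{aa'}(\xi);\ \cA\neq\cB\Big]=\int\EE[N_\cA N_\cB;\ \cA\neq\cB]\,dx .
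$$
Clearly $n_\nu\leq W<\infty$. Applying~\eqref{eq:mean} first to $\cA$ and then to $\cB$ gives
$$
 W\leq(1+C\delta)^2n_\nu+C\int\EE[N^*_\cA N_\cB+N_\cA N^*_\cB;\ \cA\neq\cB]\,dx .
$$
Suppose that some $(x,\xi)$ within distance $1/4$ of $a$ is adjacent to $a'$. Then $a$ and $a'$ are at distance at most $5/4+O(1/d)$, so the ball of radius $1/3$ around their midpoint is counted in $V_{aa'}(\xi)$. The last integral is therefore at most $2(3/4)^dW$, and we conclude that
\begin{equation}\label{eq:pairs}
 (1-C\delta)W\leq n_\nu\leq W .
\end{equation}

Let $\alpha=(d-1)/2$. Slicing orthogonally to the line through $a$ and $a'$, we can write
$$
 V_{aa'}(\xi)=v_{d-1}\int_{\mathbb{R}}\big(q(y)+2\xi/d\big)_+^{\alpha}\,dy
$$
for a function $q$ that does not depend on $\xi$. Since $e^{2\xi}\mu_1$ is a probability measure with mean $c$, the inequalities of Jensen and H\"older give, for every real $q$,
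$$
 (q+2c/d)_+^\alpha\leq\Big(\int(q+2\xi/d)_+\,e^{2\xi}\,d\mu_1\Big)^\alpha
 \leq\int(q+2\xi/d)_+^\alpha\,d\mu_1\ \Big(\int e^{2\xi/(\alpha-1)}e^{2\xi}\,d\mu_1\Big)^{\alpha-1}.
$$
The last factor equals $e^{2c}(1+O(1/d))$. Hence $\int W\,d\mu_1\geq(1-C/d)\int W\,d\mu_0$, and~\eqref{eq:pairs} finishes the proof.
\end{proof}

\begin{proposition}\label{pro:large}
For each $\eta>0$ and all sufficiently large $d$, every $\nu$ on $[-2,2]$ with $b(\nu)\geq1+\eta$ percolates.
\end{proposition}
\begin{proof}
By monotonicity we may use the quadratic rule, and assume that $\eta\leq\min\{1,1/(4C_1)\}$ and that $\nu=(1+\eta)\mu_1$ with $b(\mu_1)=1$. With $\mu_0$ as in Lemma~\ref{lem:holder}, set
$$
 \nu_s=\beta(s)\big((1-s)\mu_0+s\mu_1\big),\qquad\beta(s)=1+\eta e^{8C_1(s-1)} .
$$
Then $\nu_1=\nu$ and $b(\nu_s)=\beta(s)\leq2$. For large $d$ we have $\gamma_d\leq\beta(0)-1$. The quantity $\delta$ attached to $\nu_s$ then satisfies $\delta\leq2(\beta(s)-1)$ and $C_1\delta\leq1/2$. By Lemma~\ref{lem:holder},
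$$
 \int n_{\nu_s}\,d\dot\nu_s\geq\Big(\frac{\beta'(s)}2-2C_1\delta\Big)\int n_{\nu_s}\,d\mu_0\geq0 .
$$
The measure $\nu_0$ describes a Boolean model with constant radius and mean degree
$$
 \beta(0)e^{-2c}(1+4c/d)^{d/2}=\beta(0)(1+O(1/d)).
$$
This exceeds $\kappa_d$ for large $d$, so Lemma~\ref{lem:compare} applies.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:radii}}]
The sizes are distributed as $\xi=dX/(2r_\cc)$. Let $p=\PP(\xi>2)=\PP(\xi<-2)\leq1/2$; under the second hypothesis, $p=0$. Delete the nodes of size below $-2$, and reduce all sizes above $2$ to $2$. The sizes are then described by a measure $\mu$ on $[-2,2]$ of mass $1-p$.

We have $\int e^{\xi/2}\,d\mu>1$. If $p=0$, this follows from the strict form of Jensen's inequality. If $p>0$, symmetry shows that the integral is at least $1-2p+ep$. Define $c$ by $(1-p)e^{c/2}=\int e^{\xi/2}\,d\mu$. Then $c>-2\log(1-p)\geq2p$, and so
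$$
 (1-p)(1+2c/d)^d\geq(1-p)(1+2c)>(1-p)(1+4p)\geq1 .
$$
Choose $\kappa<\kappa_d$ such that $\kappa(1-p)(1+2c/d)^d>\kappa_d$. It suffices to show that $\nu_1=\kappa\mu$ percolates.

If $b(\nu_1)\geq1+\eta_0$, this follows from Proposition~\ref{pro:large}. Otherwise, let $\nu_0$ be the measure of mass $\kappa(1-p)$ concentrated at $c$, which percolates by the choice of $\kappa$. Let $\nu_s=(1-s)\nu_0+s\nu_1$. Jensen's inequality gives $b(\nu_0)\leq b(\nu_1)$, so $b(\nu_s)\leq1+\eta_0$ for all $s$. The measures $\nu_0$ and $\nu_1$ have the same mass and give the same integral to $e^{\xi/2}$. By Proposition~\ref{pro:convex}(i) and Jensen's inequality,
$$
 \int n_{\nu_s}\,d\nu_1\geq\int n_{\nu_s}\,d\nu_0 .
$$
Lemma~\ref{lem:compare} shows that $\nu_1$ percolates. None of the lower bounds that we imposed on $d$ depends on $X$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:alld}}]
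Now $|\xi|\leq1/2$ and $\EE\xi>2C\,\EE[\xi^2]$. We have $e^{-K\xi}\leq1-K\xi+K^2e^{K}\xi^2$. So, if $C$ is large enough, the number $c$ defined by $e^{-Kc}=\EE e^{-K\xi}$ is positive. Let $\nu_1$ be $\kappa_d$ times the law of $\xi$, and let $\nu_0$ have mass $\kappa_d$ at $c$. Then $\nu_0$ percolates. We conclude as before, using Proposition~\ref{pro:convex}(ii).
\end{proof}

\section{Motion in the plane}\label{sec:plane}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:plane}}]
Let $a=1/50$ and
$$
 \Pi_0=(1+2a)\mathbb{Z}^2+\{(\pm a,0),(0,\pm a)\}.
$$
Translations and quarter turns act transitively on this set. Its nodes come in \emph{groups} of four, indexed by $\mathbb{Z}^2$. To each bond of $\mathbb{Z}^2$ corresponds one pair of nodes at distance exactly $1$, and each node belongs to exactly one such pair. All other distances between nodes of different groups are at least $1+a$. Thus $R(\Pi_0)$ is connected, and the critical radius of $\Pi_0$ is $1/2$. The intensity is $4/(1+2a)^2>3.69$, whereas $\lambda_\cc(2)\leq3.38$ by (S4). This proves the last assertion of the theorem.

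\emph{Small times.} Here $c,C$ denote positive constants that do not depend on $t$. For a bond $e$, let $\rho_e$ be the larger of the displacements of its two nodes at time $t$. Call $e$ \emph{bad} if $\rho_e\geq a/2$. For bad $e$, let $D_e$ be the set of groups centered within distance $2+2\rho_e$ of the midpoint of $e$. For other $e$, let $D_e=\emptyset$. If two balls from different groups meet, then either they form the pair of a bond that is not bad, or both groups lie in a common $D_e$. To see this, consider the bond of the node that moved farther. Gaussian tails give $\EE|D_e|^2\leq Ce^{-c/t}$ for $t\leq1$.

Let $Z$ be a standard Gaussian vector. The two balls of a bond meet with probability
$$
 \PP\big(|(1,0)+\sqrt{2t}\,Z|\leq1\big)\leq\PP\big(Z_1\leq-\sqrt{t/2}\,Z_2^2\big)\leq\tfrac12-c\sqrt t .
$$
For small $t$, the same bound holds, with a smaller $c$, for the conditional probability $p$ of this event given that the bond is not bad. Declare a bond that is not bad \emph{open} if its balls meet, and declare each bad bond open independently with probability $p$. The open bonds then form a Bernoulli percolation that is independent of the sets $D_e$. By (S5), its mean cluster size satisfies $\chi\leq Ct^{-C}$.

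Join two groups if they share an open bond or lie in a common $D_e$. This graph is almost surely locally finite. If the component of the origin is infinite, it contains a geodesic ray. The ray uses each $D_e$ at most once, and it uses infinitely many of them because open clusters are finite. So, for every $k$, there are distinct bonds $e_1,\ldots,e_k$ and disjoint open paths from the origin to $D_{e_1}$ and from each $D_{e_i}$ to $D_{e_{i+1}}$. By the BK inequality, this has probability at most
$$
 \Big(\chi\sum_e\EE\big[|D_e|;\ 0\in D_e\big]\Big)^k=\big(2\chi\,\EE|D_e|^2\big)^k\leq\big(Ct^{-C}e^{-c/t}\big)^k .
$$
For small $t$, this tends to $0$ as $k\to\infty$.

\emph{Large times.} We extract a Poisson process from the moving nodes, as in Sinclair and Stauffer~\cite{SS}. Tile the plane by squares $Q$ of side $\epsilon\sqrt t$. For large $t$, each contains at least $3.65\vol Q$ nodes of $\Pi_0$. Let $f_t$ be the heat kernel and $f_Q(y)=\inf_{x\in Q}f_t(y-x)$. Using extra randomness, we can retain each node started in $Q$ in such a way that its position, on the event that it is retained, has density $f_Q$. Let $M_Q$ be independent Poisson variables of mean $3.6\vol Q$. When $M_Q\leq3.65\vol Q$, the retained nodes among the first $M_Q$ nodes of $Q$ coincide with a Poisson process of intensity $3.6\vol(Q)f_Q$.

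Let $T$ be a rectangle with sides $3\sqrt t$ and $\sqrt t$. By Brownian scaling, we can fix $\epsilon$ and $\ell$, independently of $t\geq1$, such that $\sum_Q\vol(Q)f_Q\geq35/36$ within distance $1$ of $T$, where the sum is over the squares within distance $\ell\sqrt t$ of $T$. The number of these squares is bounded. Hence, with probability tending to $1$ as $t\to\infty$, the nodes started in them contain a Poisson process of intensity $3.5>\lambda_\cc(2)$ near $T$. By (S4), their balls cross $T$ the long way with probability tending to $1$.

Call $z\in\mathbb{Z}^2$ good if such a crossing occurs in each of the four rectangles of this shape that have $\sqrt t\,(2z+[0,1]^2)$ as an end square. These events have a range of dependence that is bounded uniformly in $t$, and the crossings belonging to adjacent good sites are connected. By (S6), $R(\Pi_t)$ percolates for all large $t$.
\end{proof}

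\section{Motion along edges}\label{sec:graphs}

The first part develops the observation, made in~\cite[Section~5.2]{BS}, that a chain of nodes with small displacements forces an ordering of these displacements.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:graphs}(i)}]
Let $\Delta$ be the degree of $G$, and let $\rho_u$ be the displacement at time $t$ of the node started at $u$. The $\rho_u$ are independent and identically distributed, with no atoms. The maximal displacement up to time $1$ has all exponential moments, since each traversal of an edge takes an independent positive time.

Suppose that $\rho_v<\rho_u<1/2$. The two balls can meet only if $u$ and $v$ are adjacent and the node started at $u$ lies on the edge $uv$. A node lies on only one edge. So, along a chain of $k$ distinct nodes with displacements below $1/2$, the displacements have no interior local maximum. At most $2^k$ of the $k!$ orderings have this property.

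Now count chains of $jk$ distinct nodes that begin with a given node. Given the values $\lceil\rho_i\rceil$ along the chain, there are at most $\prod_i\Delta^{2\lceil\rho_i\rceil+2}$ choices for the starting vertices. Cutting the chain into blocks of $k$ nodes, we see that the expected number of chains is at most
$$
 \Big(\frac{2^k\Delta^{4k}}{k!}+\EE\Big[\prod_{i\leq k}\Delta^{2\lceil\rho_i\rceil+2};\ \max_{i\leq k}\rho_i\geq\tfrac12\Big]\Big)^j .
$$
Choose $k$ so that the first term is below $1/3$. By dominated convergence, the second term is below $1/3$ for small $t$. Letting $j\to\infty$ completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:graphs}(ii)}]
The \emph{home} of a node is the vertex nearest to it at time $t$. Its \emph{level}, a number in $[0,1]$, is twice its distance to its home. Balls with the same home meet. Moreover, a ball of level $y$ that lies on the edge from its home to a vertex $v$ meets every ball with home $v$ and level at most $y$.

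\emph{The exploration.} Root the tree and discard one child of the root. Let $T_v$ be the union of the $D-1$ edges from $v$ to its children. A node in $T_v$ is \emph{near} if its home is $v$, and \emph{far} otherwise. We explore a component using active vertices with two kinds of labels.
\begin{itemize}
\item The label $(I,u)$ at $v$ means that the component contains a node with home $v$ and level $u$.
\item The label $(O,u)$ at $v$ means that it contains a node of level $u$ that lies on the edge from $v$ to its parent and has the parent as its home.
\end{itemize}
We start by giving the root the label $(O,1)$.

To process an active vertex $v$, we look at the nodes in $T_v$. Let $y_0$ be the least level of a near node, with $y_0=\infty$ if there is none. If the label is $(I,u)$, replace $y_0$ by $\min\{y_0,u\}$. If $y_0>u$, then $v$ has no offspring. Otherwise, each near node of level $y$ activates the child at the end of its edge with the label $(O,y)$, and each far node of level $y\geq y_0$ activates its home with the label $(I,y)$.

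\emph{The ideal step.} Suppose first that the near levels and the far levels are independent Poisson processes of rate $1$ on $[0,1]$. Put $z(u)=1-e^{-u}$, and give the labels the weights
$$
 f_I(u)=1-\tfrac34z(u),\qquad f_O(u)=\tfrac78z(u).
$$
The expected total weights of the offspring are
\begin{align*}
 M_I(u)&=\int_0^1f_O+\int_0^uzf_I+\int_u^1f_I,\\
 M_O(u)&=\int_0^u(f_O+zf_I)+z(u)\int_u^1(f_O+f_I).
\end{align*}
Since $\int_0^1z=1/e$, we have
$$
 M_I-f_I=\frac1{8e}-\frac z4+\frac{3z^2}8\geq\frac1{8e}-\frac1{24}>0 .
$$
Next, $dM_O/dz=f_O(u)+\int_u^1(f_O+f_I)$. This is decreasing in $u$, because $f_O'\leq7/8<f_O+f_I$. So $M_O$ is a concave function of $z$ that vanishes at $0$, while $f_O$ is linear in $z$. Also,
$$
 M_O(1)=\tfrac38(1+e^{-1}+e^{-2})>0.563,\qquad f_O(1)<0.554 .
$$
It follows that $M_O\geq1.01f_O$ on $[0,1]$.

We make two changes to the exploration. First, we drop the offspring labelled $(O,y)$ with $y<\epsilon$. This costs at most $\epsilon^2$, while the expected gain in weight from any remaining label is at least a constant times $\epsilon$. Second, we give $v$ no offspring if $T_v$ contains $k$ or more nodes. For suitable fixed $\epsilon$ and $k$, the ideal step still increases the expected total weight of the active vertices by at least a constant $2c>0$.

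\emph{The true step.} Call a node \emph{usable} if its home is at distance between $2$ and $\ell$ from its starting vertex. We ignore all other nodes, and we give $v$ no offspring if two nodes of $T_v$ lie on the same edge. Let $g$ be the law of the level of a given node, restricted to the event that the node is usable.

The distance from a node to its nearest vertex is a reflected Brownian motion on $[0,1/2]$. Its distance from its starting vertex dominates a reflected Brownian motion on $[0,\infty)$. The law of the number of edges it traverses does not depend on $D$. Hence, taking $t$ large and then $\ell$ large, we can make $g$ as close as we wish to the uniform law in total variation, simultaneously for all $D\geq3$. By the symmetries of the tree, the near levels and the far levels in $T_v$ each have mean measure $(1-1/D)g$. Each single node is usable and in $T_v$ with probability at most $1/(D-1)$.

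To inspect $T_v$, we ask the finitely many candidate nodes in turn whether they are usable and in $T_v$, and we stop if $k$ have been found. The explored tree has degrees at most $k+1$. So the number of processed vertices within distance $2\ell+2$ of $v$, and the number of nodes found at them, are bounded in terms of $k$ and $\ell$. Given the past, the candidates not yet found are independent, and each is conditioned to avoid an event of probability $O(1/D)$. The conditional mean measure thus differs from the unconditional one by $O(1/D)$, and two nodes share an edge with conditional probability $O(1/D)$. By (S7), for large $D$ the true step is so close to the ideal step that it increases the expected total weight by at least $c$, whatever the past.

Let $W_j$ be the total weight of the active vertices after $j$ steps. It has bounded increments, and drift at least $c$ until it reaches $0$. So $e^{-\theta W_j}$ is a supermartingale for some $\theta>0$, and the exploration dies out with probability at most $e^{-\theta W_0}<1$. Percolation is a tail event for the independent motions, and therefore has probability $1$.
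\end{proof}

\section{Open problems}\label{sec:open}

In low dimensions, a pivotal ball touches the same component twice with a probability that is not small. The loss from blocked points in Proposition~\ref{pro:convex} is then of the same order as the gain from the Jacobian, and our estimates do not tell which is larger.

\begin{question}
Does Theorem~\ref{thm:radii} hold with $d_0=2$? Does it hold for every nonzero $X$ of mean zero?
\end{question}

The large-time theorem of~\cite{BS} for the hexagonal packing assumes that $\lambda_\cc(2)>2/\sqrt3$. As far as we know, this inequality still rests on the Monte Carlo estimate of~\cite{BBW}. Conjecture~5.1 of~\cite{BS}, on the square packing, is not covered by Section~\ref{sec:plane}, where we used that distinct contacts involve distinct nodes. Theorem~\ref{thm:plane} leaves open the comparison between the zeros of the Gaussian analytic function and the Poisson process. Finally, the balls in that theorem overlap at time $0$, which leads to our last question.

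\begin{question}
Is percolation of $R(\Pi_t)$ monotone in $t$ for every connected transitive circle packing of the plane?
\end{question}

\appendix
\section{Standard results}

In (S1)--(S3), $\omega$ is a Poisson process with a finite intensity measure $m$; see~\cite{LP}.

\begin{enumerate}[(S1)]
\item \emph{Mecke formula.} For $f\geq0$, the expected sum of $f(\pi,\omega\setminus\pi)$ over the $j$-tuples $\pi$ of distinct points of $\omega$ equals $\int\EE f(\pi,\omega)\,m^{\otimes j}(d\pi)$.
\item \emph{Harris' inequality.} Increasing square-integrable functions of $\omega$ have nonnegative covariance. This also holds for $\sigma$-finite $m$.
\item \emph{Russo's formula.} If $m_s$ is a smooth path of nonnegative combinations of two finite measures and $f$ is bounded, then $\frac{d}{ds}\EE_sf=\int\EE_s[f(\omega\cup\{w\})-f(\omega)]\,\dot m_s(dw)$.
\item \emph{Balls of radius $1/2$.} For $d\geq2$ we have $0<\lambda_\cc(d)<\infty$, and the unbounded component is unique when it exists~\cite{MR}. Moreover, $v_d\lambda_\cc(d)\to1$ as $d\to\infty$~\cite{Pen96}, and $\lambda_\cc(2)\leq3.38$~\cite{Hall}. In the plane, at any intensity above $\lambda_\cc(2)$, a rectangle of fixed shape is crossed the long way with probability tending to $1$ as it grows~\cite[Chapter~10]{Pen03}.
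\item \emph{Bond percolation on $\mathbb{Z}^2$.} There is a constant $C$ such that the mean cluster size is at most $C(1/2-p)^{-C}$ for all $p<1/2$~\cite{Kes}. The probability that increasing events occur disjointly is at most the product of their probabilities (the BK inequality; see~\cite{Gr}).
\item \emph{Finitely dependent percolation.} For each $k$ there is $p<1$ such that every $k$-dependent site percolation on $\mathbb{Z}^2$ with marginals at least $p$ almost surely has an infinite cluster~\cite{LSS}.
\item \emph{Le Cam's inequality.} Consider a superposition of independent point processes, each with at most one point, which is present with probability $p_i$. It is within total variation distance $\sum_ip_i^2$ of the Poisson process with the same mean measure.
\end{enumerate}

\end{document}
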